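\documentclass[prd,aps,10pt,notitlepage,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pb}{\bar\phi}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\hn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{Finite-Temperature Tunneling Rates from Unitary Field Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the decay rate of a thermal false vacuum, including its prefactor, from the exact real-time evolution of weakly coupled scalar fields on a spatial circle. There is no ultraviolet cutoff, and the relative error is proved to vanish with the coupling. The only input is that the classical saddle is unique and nondegenerate up to translations, which we verify for quartic potentials in three regimes. When the saddle is a periodic instanton, the rate is $2|{\rm Im}\,F|$ at one loop, and the escaping field follows the classical solution that starts at the instanton's outer turning point. When it is a sphaleron, we obtain Affleck's over-the-barrier rate, also at temperatures where the expansion of the Wigner function breaks down.
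\end{abstract}

\maketitle

\head{Introduction.}
A supercooled phase decays in real time, but its decay rate is almost always computed in imaginary time. One evaluates the free energy $F$ around a saddle with one negative mode~\cite{Langer,CC} and sets~\cite{Affleck,Linde}
\begin{equation}\label{ImF}
\Gamma=2\,|{\rm Im}\,F|\quad\text{(periodic instanton)},\qquad
\Gamma=\frac{\beta\omega}{\pi}\,|{\rm Im}\,F|\quad\text{(sphaleron)}.
\end{equation}
Here $\beta=1/T$, and $\omega$ is the growth rate of the sphaleron's unstable mode. The second formula is Affleck's. Since the true free energy is real, Eq.~\eqref{ImF} needs a dynamical justification.

Steingasser, K\"onig and Kaiser~\cite{SKK} addressed this problem with the direct approach of Ref.~\cite{AFFS}. By a stationary-phase argument on a Keldysh-Schwinger contour, they identified the exponent of $\Gamma$ with the action of the periodic instanton (see also Ref.~\cite{SS}). They did not determine the prefactor or the error. Their framework has since been developed for excited states in quantum mechanics~\cite{LSS}. For finitely many degrees of freedom, the prefactor has been obtained by steepest descent from scattering theory and flux correlation functions~\cite{Miller,Richardson,Lawrence}.

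In field theory, the closest result known to us is Hirvonen's perturbative derivation of the sphaleron prefactor from the Wigner function~\cite{Hirvonen}. It does not evaluate the tunneling contribution, and its expansion fails for $T\le\omega/\pi$. The validity of its result for $\omega/2\pi<T\le\omega/\pi$ was left open there.

Here we prove both formulas in Eq.~\eqref{ImF} at one-loop order for continuum scalar theories in $1+1$ dimensions. For tunneling we also find the time-resolved probability of detecting the emerging bubble. The idea is to cut off the Euclidean paths that prepare the state. The time derivative of this state consists of wave packets centered on \emph{real} classical data, so its evolution can be controlled without complex saddle points.

\head{Defining the Tunneling Rate.}
Consider any finite number of real scalar fields on a circle of length $\ell$, with potential $V(\phi)=\frac12\phi\cdot m^2\phi+W(\phi)$ and $m^2>0$. The polynomial $W$ starts at cubic order and has degree $p$, and its top-degree part is positive away from the origin. We assume that $V$ is negative somewhere, so that $\phi=0$ is a false vacuum. The Hamiltonian is
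\begin{equation}
H=H_0+g^{-2}\int\dd x:\!W(g\varphi)\!:\,,
\end{equation}
normal ordered in the free vacuum. We take $g\to0$ at fixed $V$, $\ell$, $\beta$ and real time $t$. Positive constants independent of $g$ are denoted by $c$ and $C$.

Let $\TT$ be the Euclidean torus with periods $\beta$ and $\ell$, and $\Lambda$ its half $0\le\tau\le\beta/2$. We write $S$ and $S_\Lambda$ for the integrals of $\frac12(\partial\phi)^2+V$ over them, and $U[\phi]=\int\dd x\,[\frac12(\partial_x\phi)^2+V]$ for the energy of a configuration at rest. The barrier is the mountain-pass value
\begin{equation}\label{B}
B/2=\inf_{\text{paths}}\ \max\, S_\Lambda ,
\end{equation}
taken over paths in $H^1(\Lambda)$ from $0$ to the set $\{\phi\ne0:\ S_\Lambda\le0\}$. Let $\cC$ be the component of $\{S_\Lambda<B/2\}$ that contains $0$. We call the critical points of $S_\Lambda$ on $\partial\cC$ \emph{saddles}. They obey Neumann conditions, so the reflection $\Theta:\tau\to-\tau$ extends them to solutions on $\TT$ with action $B$. Our hypothesis is:
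\begin{itemize}
\item[(H)] The saddles are translates of one solution $\pb$. The kernel of $M=-\Delta+V''(\pb)$ on $\TT$ is spanned by $e_\tau=\partial_\tau\pb$ and $e_x=\partial_x\pb$, either of which may vanish.
\end{itemize}

Reference~\cite{SKK} models supercooling by restricting the end points of the paths in $e^{-\beta H}$. Those paths can still visit the true vacuum in between, so we restrict the paths themselves. Let $X\phi\in\mathbb{R}^k$ be finitely many smeared fields, with smooth test functions supported in the interior of $\Lambda$. A \emph{dividing function} $Q[\phi]$ is a smooth function of $X\phi$ with bounded derivatives. It must be invariant under spatial translations and under the mirror map $\tau\to\beta/2-\tau$, and satisfy two conditions:
\begin{itemize}
\item[(Q1)] Within $\{S_\Lambda\le B/2\}$, we have $Q\le0$ exactly on $\overline{\cC}$, and $Q=0$ exactly at the saddles.
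\item[(Q2)] At a saddle, the form $S_\Lambda''$ is nonnegative on $\ker Q'$ and vanishes there only on multiples of $e_x$.
\end{itemize}
Appendix A shows that (H) implies the existence of such a function. Dividing surfaces in the space of closed paths are familiar from quantum transition-state theory~\cite{Mills,RA}. Ours lives on half the thermal circle, which allows it to define a state.

For a functional $Y$ of the field in $\Lambda$, let $[Y]$ be the operator whose kernel is the Euclidean path integral over $\Lambda$ with $Y$ inserted. We normalize it by $[1]=e^{-\beta H/2}/({\rm Tr}\,e^{-\beta H_0})^{1/2}$. Choose a smooth probability density $w$ supported in $[-1,1]$ and set
\begin{equation}\label{state}
\chi=\int_{Q[g\varphi]/g}^\infty w(y)\,\dd y,\qquad
\Psi=\frac{[\chi]}{\|[\chi]\|},\qquad \rho=\Psi^2 ,
\end{equation}
using the Hilbert-Schmidt norm. Mirror symmetry makes $\Psi$ self-adjoint, so $\rho$ is a density matrix. For $\chi=1$ it would be the Gibbs state. We evolve it with the full Hamiltonian: $\Psi(t)=e^{-iLt}\Psi$, where $L\Psi=H\Psi-\Psi H$.

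We measure the decay in two ways,
\begin{equation}
A(t)={\rm Tr}\,\Psi\Psi(t),\qquad \mathcal P_O(t)={\rm Tr}\,\rho(t)\,O[g\varphi].
\end{equation}
The first is the survival amplitude of the thermofield state $\Psi$ (compare Ref.~\cite{TFD}). For a sharp cut at the single time $\tau=\beta/4$ it would be the correlation function that defines the rate of Miller, Schwartz and Tromp~\cite{MST}.

The second is a probability of the kind used in Ref.~\cite{SKK}. Define the false-vacuum region as $\cF=\{\phi(0,\cdot):\phi\in\overline{\cC}\}$. A \emph{detector} is a smooth function $0\le O\le1$ of finitely many smeared fields, with bounded derivatives, whose support does not meet $\cF$.

Suppose that $\pb$ depends on $\tau$. Its two turning points, at $\tau=0$ and $\tau=\beta/2$, launch real-time solutions $\phi_\pm(t,x)$ from rest. Appendix A shows that one of them, $\phi_-$, remains in $\cF$. It also shows that $U\ge0$ on $\cF$, so every configuration with less energy than the false vacuum can be detected. Let $t_r\in(0,\infty]$ be the first time at which both solutions, with their velocities, return to a common spatial translate of their initial data.

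Finally, let $G=(-\Delta+m^2)^{-1}$ on $\TT$. The determinant renormalized by vacuum normal ordering is
\begin{equation}\label{det}
\mathcal D={\det}_2\big(1+GW''(\pb)\big)\,\exp\int_\TT{\rm tr}\,\delta_\beta W''(\pb),\qquad
\delta_\beta=\frac1\ell\sum_k\frac{1}{\omega_k(e^{\beta\omega_k}-1)},
\end{equation}
where $\det_2$ is the Carleman determinant and $\omega_k=(k^2+m^2)^{1/2}$. To define $\mathcal D'$, replace $W''$ by $W''+\epsilon$, divide by $\epsilon$ for each zero mode, and let $\epsilon\to0$. With $\ell_0$ the least spatial period of $\pb$ and norms in $L^2(\TT)$, set
\begin{equation}
\Omega=\frac{\ell_0\|e_x\|}{\sqrt{2\pi}\,g}\;|\mathcal D'|^{-1/2}\,e^{-B/g^2}.
\end{equation}
The first factor is omitted if $e_x=0$.

\medskip\noindent{\bf Theorem.} \emph{Assume (H), and fix any dividing function $Q$ and density $w$.}

\emph{(a) If $\pb$ depends on $\tau$, then for every $t<t_r$ and every detector $O$,}
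\begin{align}
1-A(t)&=\Gamma\,[\,t+o(1)\,],\qquad\quad
\Gamma=\frac{\|e_\tau\|}{\sqrt{2\pi}\,g}\;\Omega,\label{mainA}\\
\mathcal P_O(t)&=\Gamma\left[\int_0^t\dd t'\int_0^\ell\frac{\dd a}{\ell}\;O[\phi_+(t',\cdot+a)]+o(1)\right].\label{mainP}
\end{align}

\emph{(b) If $\pb$ is static, then $M$ has one negative eigenvalue $-\omega^2$, with $\beta\omega<2\pi$. For every $t\ge0$,}
\begin{equation}\label{mainS}
1-A(t)=\Gamma\,[\,t+t_0+r(t)+o(1)\,],\qquad \Gamma=\frac{\omega}{2\pi}\,\Omega .
\end{equation}
\emph{Here $t_0$ and $r(t)$ are independent of $g$, and $|r(t)|\le Ce^{-\omega t}$.}
\medskip

These are the rates of Eq.~\eqref{ImF}, with the customary factor $\frac12$ in ${\rm Im}\,F$. Neither depends on $Q$ or $w$. We give the proof for $e_x\ne0$. If $e_x=0$, one deletes the spatial collective coordinate and its factor $g^{-1}$ throughout.

\head{Evaluating the Tunneling Rate.}
Let $\E$ be the Gaussian expectation with covariance $G$. Write $\cI=g^{-2}\int_\TT:\!W(g\varphi)\!:$, and $\cI_\Lambda$ for the same integral over $\Lambda$. We use the thermal Feynman-Kac-Nelson formula and the two-sided Markov property in the following form~\cite{HK,KL,GJ}. The Hilbert-Schmidt operators are unitarily identified with the square-integrable functions of the field on $\partial\Lambda$. The fields at $\tau=0$ and $\tau=\beta/2$ act by left and right multiplication. For real $Y,Y'$ with finite moments of all orders,
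\begin{equation}\label{OS}
[Y]=\E\big(Ye^{-\cI_\Lambda}\,\big|\,\partial\Lambda\big),\qquad
\langle[Y],[Y']\rangle=\E\big[(\Theta Y)\,Y'e^{-\cI}\big].
\end{equation}

Define $T_sY(\varphi)=Y(\varphi(\cdot+s))$, a shift in $\tau$. If $Y$ is localized at distance $s_0$ from $\partial\Lambda$, then $[Y]=e^{-s_0H}\hat Ye^{-s_0H}$ for some operator $\hat Y$. The shift lengthens one outer factor and shortens the other, so $[T_sY]=e^{-sL}[Y]$ for $|s|<s_0$. Differentiating gives the exact identity
\begin{equation}\label{ward}
L[\chi]=[J],\qquad J=w\big(Q[g\varphi]/g\big)\;Q'[g\varphi]\,\partial_\tau\varphi .
\end{equation}
Thus only paths near the dividing surface contribute to the time dependence:
\begin{equation}\label{duhamel}
\Psi(t)-\Psi=\frac{-i}{\|[\chi]\|}\int_0^t\dd t'\,e^{-iLt'}[J],\qquad
1-A(t)=\tfrac12\|\Psi(t)-\Psi\|^2 .
\end{equation}

We need Laplace's method in the presence of constraints. For a solution $\phi_0$ on $\TT$, the shift $\varphi=\phi_0/g+\eta$ gives
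\begin{equation}\label{shift}
\E\big[Y(\varphi)e^{-\cI}\big]=e^{-S[\phi_0]/g^2}\,\E\big[Y(\phi_0/g+\eta)\,e^{-R}\big],\qquad
R=\sum_{j=2}^pg^{j-2}R_j,
\end{equation}
where $R_j=\frac1{j!}\int_\TT:\!W^{(j)}(\phi_0)\eta^j\!:$. The field lies in the Banach space $\mathfrak B$ of continuous periodic paths in $H^{-1}$ of the circle.

\medskip\noindent{\bf Lemma 1.} \emph{Let $d\ge0$ be a Lipschitz function on $\mathfrak B$, and let $\mathcal E$ be the event $d(g\varphi)\le Cg(1+\|g\varphi\|_{\mathfrak B})$.}

\emph{(i) If $S>B$ on $\{d=0\}$, then $\|1_{\mathcal E}e^{-\cI}\|_{L^q}\le e^{-(B+c)/g^2}$ for some $q>1$ and all small $g$.}

\emph{(ii) Suppose that the solution $\phi_0$ is the only minimizer of $S$ on $\{d=0\}$. Suppose also that $S''[\phi_0]$ is positive on $\bigcap_i\ker c_i'$, for finitely many smooth functions $c_i$ of smeared fields with $|c_i|\le d$ near $\phi_0$. Then $1_{\mathcal E}e^{-R}$ stays bounded in $L^q$ for some $q>1$.}
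\medskip

The proof is in Appendix B. In case (ii), H\"older's inequality lets us take $g\to0$ under the expectation in Eq.~\eqref{shift}. It suffices that the insertion is supported in $\mathcal E$, converges pointwise, and has bounded moments.

In each application, $d$ is the sum of the quantities that the insertions constrain. A factor $\chi$ contributes $\max(Q,0)$, a factor $J$ contributes $|Q|$, and a cutoff or detector contributes the distance from its support. Reflected factors contribute the reflected functions.

By (Q1) and Eq.~\eqref{B}, part (ii) applies at $\phi_0=0$ and gives $\|[\chi]\|\to1$. Fatou's lemma gives $\liminf\E[\chi e^{-\cI_\Lambda}]\ge1$. Hence $\Psi$ tends to the constant function $1$, which means that $\rho$ tends to the free Gibbs state around the false vacuum.

A half path with $Q\le0$ that ends in the support of a detector has $S_\Lambda>B/2$. Part (i) therefore gives
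\begin{equation}\label{P0}
\mathcal P_O(0)\le e^{-(B+c)/g^2}.
\end{equation}
In the same way, we may multiply $J$ by a smooth translation-invariant cutoff $\zeta(gX\varphi)$ that equals one near the saddles. The squared norm of the discarded part is at most $e^{-(B+c)/g^2}$.

Under spatial translations, the saddles form two mirror-image orbits in case (a) and one orbit in case (b). Let $\zeta$ now be supported in a thin tube around one orbit. On this tube, let $\alpha\in\mathbb R/\ell_0\mathbb Z$ be the position of the nearest point of the orbit, enlarging $X$ as in Appendix A if necessary. We decompose
\begin{equation}\label{packets}
\Xi\equiv[J\zeta]=\int_0^{\ell_0}\dd a\;\xi_a,\qquad
\xi_a=\Big[J\zeta\;g^{-1}w\Big(\frac{\alpha-a}{g}\Big)\Big].
\end{equation}
For $a=0$, the last factor contributes a Lipschitz extension of $|\alpha|$ to $d$. By translation invariance, the flux correlation function is
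\begin{equation}\label{K}
K(s)\equiv\langle\Xi,e^{-sL}\Xi\rangle=\ell_0\,\langle\xi_a,e^{-sL}\Xi\rangle\quad\text{for every }a .
\end{equation}
For small real $s$, Eq.~\eqref{OS} expresses it as a Euclidean integral. It is also analytic in a strip, with $|K(s)|\le K({\rm Re}\,s)$. By Vitali's theorem, its Euclidean limit therefore determines its real-time limit.

\head{Periodic Instantons.}
Let $f=Q'[\pb]$ and $v=fe_\tau$. The mode $e_\tau$ is a null direction of $S_\Lambda''$ and is not a multiple of $e_x$, so (Q2) implies $v\ne0$.

The linear form $u=f+f\Theta$ annihilates both zero modes. If $u\eta=0$, we can subtract a multiple of $e_\tau$ to arrange $f\eta=f\Theta\eta=0$. Applying (Q2) to each half of $\TT$ then shows that $M$ is positive on $\ker u$, up to the zero modes. Since $M$ has a negative mode (Appendix A), it follows that
\begin{equation}
\gamma\equiv-\,uM^{-1}u>0 ,
\end{equation}
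where the inverse is taken orthogonally to the zero modes.

We now evaluate Eq.~\eqref{K} at $s=g\sigma$ and $a=0$. Shifting the test functions by $g\sigma$ only changes the constant in $\mathcal E$. By (Q1), both halves of a constrained minimizer lie on the chosen orbit. The constraint on $\alpha$ fixes one half, and matching at $\partial\Lambda$ fixes the other. Lemma 1(ii) applies and yields
\begin{equation}\label{Kgauss}
K(g\sigma)=\ell_0\,g^{-3}e^{-B/g^2}\Big\{v^2\,\E\big[w(\alpha'\Theta\eta)\,w(f\Theta\eta)\,w(f\eta+v\sigma)\,e^{-R_2}\big]+o(1)\Big\}.
\end{equation}

The insertion depends on three linear forms, and adding large multiples of their squares makes $M$ positive. The expectation thus reduces to a finite-dimensional Gaussian integral, with the normalization of Eq.~\eqref{det}. Write $\eta=a_\tau e_\tau+a_xe_x+\eta_\perp$, which gives the Jacobian $\|e_\tau\|\|e_x\|/2\pi$. The $a_x$ integral removes the first factor $w$, because $\alpha'e_x=1$ and $fe_x=0$. Since $\Theta e_\tau=-e_\tau$, the $a_\tau$ integral is a convolution:
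\begin{equation}
v^2\int\dd a_\tau\;w(f\Theta\eta_\perp-va_\tau)\,w(f\eta_\perp+va_\tau+v\sigma)=|v|\,(w*w)(u\eta_\perp+v\sigma).
\end{equation}
Integrating over $\eta_\perp$ at fixed $y=u\eta_\perp$ gives $|\mathcal D'|^{-1/2}(2\pi\gamma)^{-1/2}e^{y^2/2\gamma}$. Hence
\begin{equation}\label{k}
\frac{g}{\Gamma}\,K(g\sigma)\ \longrightarrow\ k(\sigma)=\frac{|v|}{\sqrt{2\pi\gamma}}\int\dd y\;(w*w)(y)\,e^{(y-v\sigma)^2/2\gamma}.
\end{equation}
Vitali's theorem extends this limit to all complex $\sigma$. Along the imaginary axis the Gaussian decays, and
\begin{equation}\label{one}
\int_{-\infty}^\infty\dd\sigma\;k(i\sigma)=1 .
\end{equation}

Equation~\eqref{k} controls real times of order $g$. For longer times we use the fact that the packets $\xi_a$ move classically. Label the two orbits by $\pm$, according to the turning point at $\tau=0$. Let $z_\pm(t,a)$ denote the phase-space point of the left and right fields $(\phi_\pm(t),\phi_\mp(-t))$, translated by $a$. Set $\nu=g^{-2}e^{-B/2g^2}$, so that $\Gamma$ is a constant times $g^2\nu^2$.

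\medskip\noindent{\bf Lemma 2.} \emph{Let $\psi_1,\psi_2$ be two vectors of the form $e^{-iLt}\xi_a^\pm$, with times in a bounded interval, and let $z_1,z_2$ be their classical data. If $O$ is a detector or the identity, then}
\begin{equation}\label{local}
|\langle\psi_1,O\psi_2\rangle|\le\frac{C\nu^2}{(1+|z_1-z_2|/g)^4},\qquad
\big\|\big(O-O(z_1)\big)\psi_1\big\|\le Cg\nu .
\end{equation}
\emph{Here $|z|$ is the one-particle norm, and $O(z)$ is the value of $O$ on the left field.}
\medskip

The proof is in Appendix C. To use it, we need to know that different packets are far apart.

At $t=0$ the vector $\partial_tz_\pm$ has only momentum components, while $\partial_az_\pm$ has only field components. Neither vanishes, since otherwise $\pb$ would be static or homogeneous. The linearized flow preserves their independence. For $t<t_r$, the map $z_\pm$ is therefore an injective immersion of the compact set $[0,t]\times\mathbb R/\ell_0\mathbb Z$. It follows that
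\begin{equation}\label{sep}
|z_1-z_2|\ge c\,(|t_1-t_2|+|a_1-a_2|)
\end{equation}
within each family. The two families are disjoint (Appendix A), so their cross terms are at most $Cg^4\nu^2=o(\Gamma)$.

Now expand $\langle\delta_\pm,O\delta_\pm\rangle$ in packets, where $\delta_\pm=\int_0^t\dd t'\,e^{-iLt'}\Xi^\pm$. Replacing $O$ by $O(z_1)$ changes the integrand by at most $C\nu^2\min\{g,(1+|z_1-z_2|/g)^{-4}\}$. By Eq.~\eqref{sep}, this integrates to $o(g^2\nu^2)$. Using Eq.~\eqref{K}, we find
\begin{equation}
\langle\delta_\pm,O\delta_\pm\rangle=\int_0^t\dd t_1\int_0^{\ell_0}\frac{\dd a}{\ell_0}\;O\big(z_\pm(t_1,a)\big)\int_0^t\dd t_2\;K\big(i(t_2-t_1)\big)+o(\Gamma).
\end{equation}
Equations~\eqref{local} and \eqref{sep} also give $g|K(ig\sigma)|\le C\Gamma(1+|\sigma|)^{-3}$ for $|g\sigma|\le t$. By dominated convergence and Eq.~\eqref{one}, the $t_2$ integral divided by $\Gamma$ is bounded, and tends to one for each $0<t_1<t$.

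For $O=1$, the two orbits give $\|\Psi(t)-\Psi\|^2=2\Gamma t+o(\Gamma)$. This is Eq.~\eqref{mainA}.

For a detector, write $\Psi(t)=\Psi+(\Psi(t)-\Psi)$. The terms containing $\Psi$ on its own are $o(\Gamma)$, by Eq.~\eqref{P0} and the Cauchy-Schwarz inequality. The minus family does not contribute, because $\phi_-$ stays in $\cF$. The plus family gives Eq.~\eqref{mainP}, and part (a) is proved.

\head{Sphalerons.}
If $\pb$ is static, the eigenvalues of $M$ are $\omega_j^2+(2\pi n/\beta)^2$, where the $\omega_j^2$ are those of $-\partial_x^2+V''(\pb)$. The $\Theta$-even sector has exactly one negative mode (Appendix A), which must have $n=0$. Together with (H), this shows that all modes with $n\ne0$ are positive. In particular $\beta\omega<2\pi$, and $M$ is positive on the odd sector.

The solution $\pb$ now satisfies the shifted constraints for every $s$, and it remains their only minimizer for small fixed $s$. To see this, note that minimizers converge weakly to $\pb$ as $s\to0$. They converge strongly because their actions are at most $B$. But in a fixed $H^1$ neighborhood of $\pb$, the sum of $S$ and a large multiple of the squared constraints has a strict minimum at $\pb$, uniformly in $s$. Lemma 1(ii) thus applies at fixed $s$, with $J\to w(f\eta)\,f\partial_\tau\eta$.

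The variables $y_1=f\Theta\eta$ and $y_2=T_sf\eta$ have formal variance $b_*=fM^{-1}f$ and covariance $b(s)=(f\Theta)M^{-1}(T_sf)$. The combination $b_*-b(0)$ is positive, because $M$ is positive on the odd sector. The combination $b_*+b(0)$ is negative, by (Q2) in the even sector. Hence $b(0)<-|b_*|$.

After the other modes are integrated out, the weight of $(y_1,y_2)$ is $\Omega\,p_{b(s)}$, where
\begin{equation}
p_b(y)=\frac{1}{2\pi\sqrt{b^2-b_*^2}}\exp\frac{b_*(y_1^2+y_2^2)-2by_1y_2}{2(b^2-b_*^2)} .
\end{equation}
Set $\Phi(b)=\int\dd^2y\;p_b(y)\,w(y_1)w(y_2)$. The two velocity factors in $\Theta J$ and $T_sJ$ have covariance $b''$ with each other. Each has covariance $b'$ with the opposite $y_i$, and zero with its own. Gaussian integration by parts and the identity $\partial_bp_b=\partial_{y_1}\partial_{y_2}p_b$ give
\begin{equation}\label{Ks}
K(s)/\Omega\ \longrightarrow\ b''\,\Phi(b)+b'^2\,\Phi'(b)=\frac{\dd}{\dd s}\big[b'(s)\,\Phi(b(s))\big].
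\end{equation}

The periodic propagator of the $j$th spatial mode is $\cosh[\omega_j(\beta/2-|\tau|)]/[2\omega_j\sinh(\beta\omega_j/2)]$. Since the test function of $f$ is even about $\tau=\beta/4$, we obtain
\begin{equation}
b(s)=-h\cos\omega s+\sum_{\omega_j^2>0}h_j\cosh\omega_js,\qquad h_j\ge0,\quad h>0 .
\end{equation}
The translation mode drops out. Its propagator is quadratic in $\tau$, while the corresponding component of $f$ has vanishing zeroth and first moments.

The series converges in a strip, because $f$ is supported away from $\partial\Lambda$. On the imaginary axis $b(it)\le b(0)<-|b_*|$, so the right-hand side of Eq.~\eqref{Ks} is analytic near that entire axis. Vitali's theorem and Eq.~\eqref{duhamel} then give
\begin{equation}
\frac{1-A(t)}{\Omega}\ \longrightarrow\ \int_{b(it)}^{b(0)}\dd b\;\Phi(b).
\end{equation}
At large $t$ we have $b(it)=-\frac12he^{\omega t}+\mathcal O(1)$ and $\Phi(b)=(2\pi|b|)^{-1}+\mathcal O(b^{-2})$. The integral is therefore $\omega t/2\pi+{\rm const}+\mathcal O(e^{-\omega t})$, which proves part (b).

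\head{Multifield Models.}
The theorem requires no hierarchy among the masses. For example, add a field $\phi_2$ with potential $\frac12(m_2^2+\lambda'\phi^2)\phi_2^2+\lambda''\phi_2^4$ to a quartic theory that satisfies (H), with $m_2^2,\lambda',\lambda''>0$.

Scaling $\phi_2$ to zero lowers the action. Every solution thus has $\phi_2=0$, and $B$ and the saddles are unchanged. The new block of $M$ is positive, so (H) still holds. The rate is multiplied by $\mathcal D_2^{-1/2}$, where $\mathcal D_2$ is Eq.~\eqref{det} with mass $m_2$ and $W''=\lambda'\pb^2$. This is true even if $\phi_2$ is too light for the derivative expansion discussed in Ref.~\cite{SKK}. The term containing $\delta_\beta$ is the effect of the one-loop thermal mass.

\head{Limits.}
Consider the potential
\begin{equation}\label{quartic}
V=\tfrac12\phi^2-\tfrac13\phi^3+\tfrac\lambda4\phi^4,\qquad 0<\lambda<\tfrac29,
\end{equation}
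and let $\omega_0^2=-\min V''=1/(3\lambda)-1$. Appendix D proves (H), and so makes the theorem unconditional, in three regimes:
\begin{enumerate}
\item $\ell<2\pi/\omega_0$, for all but countably many temperatures;
\item $\beta<2\pi/\omega_0$, for all but countably many $\ell$;
\item sufficiently small $\lambda$, for all sufficiently large $\beta$ and $\ell$.
\end{enumerate}

In the third regime $\pb$ is localized in both space and Euclidean time, and it converges to Coleman's bounce as $\beta,\ell\to\infty$. The zero-mode factor in $\Gamma/\ell$ then tends to the Callan-Coleman value $B/2\pi g^2$.

The second regime is that of high temperature, where the saddle is static. There Eq.~\eqref{mainS} is the finite-volume form of the rate found in Ref.~\cite{Hirvonen}. Our proof encounters no singularity at $T=\omega/\pi$, since it involves only periodic fluctuations. In the present theories that rate therefore also holds for $\omega/2\pi<T\le\omega/\pi$, whenever the saddle in (H) is the sphaleron.

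\head{Discussion.}
We have obtained the thermal decay rate, with its prefactor, from the unitary evolution of an explicit density matrix. The derivation also explains why the ${\rm Im}\,F$ prescription works. The relative Euclidean shift of the two flux insertions is a coordinate along a negative direction of $M$. Integrating over real time rotates this coordinate, as in Eq.~\eqref{one}, so no contour has to be chosen by hand.

Reference~\cite{SKK} treats the periodic instanton as a device for performing the thermal sum. For the state \eqref{state} it also has observable content, in line with the semiclassical picture of Ref.~\cite{KRT}. According to Eq.~\eqref{mainP}, bubbles appear uniformly in space and time and then follow the solution $\phi_+$.

The result has definite limits. An exponentially small rate depends on the tails of the initial state, and our theorem concerns the family \eqref{state}, not a sharp projection in field space. For sphalerons we have computed $A(t)$ but not $\mathcal P_O(t)$. We have not treated the crossover point, where (H) fails, nor higher dimensions. Finally, $\ell$, $T$ and $t$ are held fixed as $g\to0$. This excludes thermal masses of order $m$, as well as the depletion and the dynamical corrections found at finite coupling in Refs.~\cite{PSS,GHSS}.

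\head{Appendix A: The Dividing Function.}
Solutions of the Euclidean equation are real analytic, so they are determined by their Cauchy data at $\tau=0$. In particular, a saddle is determined by its boundary values, and a nonzero $e_x$ cannot vanish identically at $\tau=0$.

\emph{Reduction to finite dimensions.} The set $\{S_\Lambda\le B\}$ lies in a ball of $H^1(\Lambda)$. Choose $L^2$-orthonormal test functions whose span is invariant under spatial translations and the mirror map. The embedding $H^1\subset L^4$ is compact. For a large enough span, $S_\Lambda''$ is therefore uniformly positive on $\ker X$ throughout the ball.

Let $S_X(y)$ be the minimum of $S_\Lambda$ on the fiber $X\phi=y$. This function is continuous and proper. Where $S_X<B$, the minimizer is unique and depends smoothly on $y$, and the sublevel sets in each fiber are convex. Thus $X$ matches the critical points of $S_\Lambda$ and $S_X$, with equal index and nullity. It also matches the components of their sublevel sets. Write $\cC_X=X\cC$ and $\mathcal K=\{S_X\le B/2\}\setminus\overline{\cC_X}$.

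\emph{The saddles.} Some point of $\overline{\cC_X}$ is a limit of points of $\mathcal K$. Otherwise $\overline{\cC_X}$ would have a bounded neighborhood that avoids $\mathcal K$ and has $S_X\ge B/2+c$ on its boundary. Every path in Eq.~\eqref{B} would cross this boundary, contradicting the definition of $B$.

Such a point cannot be regular, so it is a saddle. By (H) and the Morse-Bott lemma, $S_X=B/2-|y_-|^2+|y_+|^2$ in coordinates transverse to its orbit. There are lower points nearby, so $\dim y_-\ge1$. If $\dim y_-\ge2$, the set $\{S_X<B/2\}$ would be locally connected and dense in $\{S_X\le B/2\}$, leaving no room for $\mathcal K$. The index is thus one, and exactly one of the two descending cones lies in $\cC_X$.

Suppose that $e_\tau\ne0$ vanished on a slice $0<\tau_0<\beta/2$. Its restrictions to the two sides of this slice would span a plane on which $S_\Lambda''$ vanishes identically, and which contains no nonzero multiple of $e_x$. This is impossible for index one. Hence the only turning points are $\tau=0$ and $\tau=\beta/2$, and all saddles are related by spatial translations and the mirror map.

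\emph{Construction of $Q$.} In a thin tube around the saddle orbits, let $Q_1$ be the displacement from the nearest saddle along the negative eigenvector of $S_X''$, oriented away from $\cC_X$. Then $S_X>B/2$ on $\{Q_1=0\}$, except at the saddles. Within the tube, $Q_1$ satisfies (Q1) and (Q2).

Outside a smaller tube, $\overline{\cC_X}$ and $\overline{\mathcal K}$ are disjoint compact sets. Choose a smooth $Q_2$ that equals $-1$ on the first, and $+1$ on the second and near infinity. Average it over the symmetry group. An invariant partition of unity joins $Q_1$ and $Q_2$ into a dividing function.

\emph{The turning points.} Let $e_\tau\ne0$. Both turning points have the same energy $E_*$, and the Euclidean Lagrangian of $\pb$ equals $E_*+\int\dd x\,e_\tau^2$. Shift $\pb|_\Lambda$ by $s$, and fill the vacated interval with a pause at the turning point. For $0<|s|\le\beta/2$ the resulting path has $S_\Lambda<B/2$, and for small $s$ it has $Q=vs+\mathcal O(s^2)$. It therefore lies in $\cC$ for exactly one sign of $s$.

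Taking $|s|=\beta/2$ shows that exactly one turning point, $\phi_-(0)$, lies in $\cC$ when viewed as a constant path. In particular $E_*\ge0$. In real time $U[\phi_\pm(t)]\le E_*$, so the corresponding constant paths have $S_\Lambda\le\beta E_*/2<B/2$. By continuity, $\phi_-(t)$ stays in $\cC$ and $\phi_+(t)$ never enters it. Thus $\phi_-(t)\in\cF$, and the families $z_\pm$ are disjoint.

Finally, suppose that a path in $\overline\cC$ has a slice with $U<0$. By lower semicontinuity it has a slice of least energy. Insert a growing pause at that slice, and discard equal amounts of time from the ends. This never raises $S_\Lambda$, and it ends at a constant path of negative action, where $Q>0$. On the way $Q$ vanishes, so by (Q1) the path is then a saddle. This is impossible, since saddles have $U\ge E_*\ge0$ on every slice.

Hence $U\ge0$ on $\cF$. By (Q1) the set $\overline\cC$ is weakly compact, so $\cF$ is compact in $H^{-1}$. Finitely many smeared fields therefore separate it from any configuration with $U<0$.

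\head{Appendix B: Proof of Lemma 1.}
We follow the usual division into near and far regions for Laplace's method on Wiener space~\cite{BenArous}.

First, Nelson's bound~\cite{Simon} holds uniformly in $g$. With a momentum cutoff $\kappa$, we have $g^2R_\kappa\ge-C(1+g^2\log\kappa)^{p/2}$ and $\|g^2(R-R_\kappa)\|_{L^2}\le C\kappa^{-c}$. Taking $\log\kappa=y/g^2$ and using hypercontractivity gives
\begin{equation}
{\rm Prob}\big(g^2R<-C(1+y)^{p/2}\big)\le C\exp\big(-c\,e^{cy/g^2}\big).
\end{equation}
Summing over $y=1,2,\dots$ yields $\E e^{-qR}\le e^{C_q/g^2}$ for every $q>0$.

Next we use the large deviation principle for Wiener chaos~\cite{HW}. It states that for finitely many variables $Z_j$ of chaos order at most $j$, with values in separable Banach spaces, $(g^jZ_j)$ obeys a large deviation principle with speed $g^{-2}$. The rate is the infimum of $\frac12\|h\|_G^2=\frac12\int h\cdot G^{-1}h$ over those $h$ at which the top-order parts, evaluated without Wick ordering, take the given values.

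We apply it to $(g\eta,g^2R_2,\dots,g^pR_p)$. Varadhan's upper bound, whose tail condition we have just verified, gives
\begin{equation}\label{varadhan}
\limsup_{g\to0}\,g^2\log\E\big[1_{\mathcal A}e^{-qR}\big]\le-\inf_{h\in\mathcal A}\Big\{q\big(S[\phi_0+h]-S[\phi_0]\big)-\tfrac{q-1}{2}\|h\|_G^2\Big\}
\end{equation}
for any closed condition $\mathcal A$ on these variables.

Define $\hn\eta=\|\eta\|_{\mathfrak B}+\sum_j|R_j|^{1/j}$. For part (ii), fix $\delta>0$. Let $\mathcal A$ be given by $g\hn\eta\ge\delta$ and $d(g\varphi)\le\epsilon(1+\|g\varphi\|_{\mathfrak B})$. For small $g$ it contains the part of $\mathcal E$ with $g\hn\eta\ge\delta$.

The infimum in Eq.~\eqref{varadhan} is positive for small $\epsilon$ and $q-1$. If it were not, the bound $S[\phi]\ge c\|\phi\|_G^2-C$ would give a weakly convergent sequence of near-minimizers $h$. Since $H^1(\TT)$ embeds compactly in $\mathfrak B$ and $L^p$, its limit would satisfy $h\ne0$, $d(\phi_0+h)=0$ and $S[\phi_0+h]\le S[\phi_0]$. This contradicts the hypothesis, so the far region is exponentially small. The same argument with $\phi_0=0$ and $\delta=0$ shows that the infimum exceeds $qB$ in part (i), which proves that part.

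On the rest of $\mathcal E$ we have $g\hn\eta<\delta$. There $|R-R_2|\le C\delta\hn\eta^2$, and Taylor's theorem gives $|c_i'\eta|\le C+C\delta\hn\eta$. Choose $\mu$ so that $S''[\phi_0]+2\mu\sum_ic_i'\otimes c_i'$ is positive. This is possible because $S''$ is a relatively compact perturbation of $G^{-1}$. Then
\begin{equation}
e^{-R}\le C\exp\Big(-R_2-\mu\sum_i(c_i'\eta)^2\Big)\exp\big(C\delta\hn\eta^2\big).
\end{equation}
The first exponential is an unnormalized Gaussian density and lies in some $L^{q'}$ with $q'>1$. The variable $\hn\eta$ has Gaussian tails, by Fernique's theorem and hypercontractivity. For small $\delta$, H\"older's inequality completes the proof.

\head{Appendix C: Proof of Lemma 2.}
We use Hepp's method~\cite{Hepp}, developed for these models in Ref.~\cite{AZ}, with a particle-number estimate of the type used in Ref.~\cite{RS}. Let $\cW(z)$ be the Weyl operator that displaces the left and right fields and momenta by $z/g$. Let $N$ be the sum of the left and right number operators.

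\emph{The initial packet.} Since $\pb$ is $\Theta$-even, the Cameron-Martin density of the shift by $\pb/g$ factorizes as $\varpi\,\Theta\varpi$, where
\begin{equation}
\varpi=\exp\Big(-\frac1g\int_\Lambda\eta\cdot G^{-1}\pb-\frac1{2g^2}\int_\Lambda\pb\cdot G^{-1}\pb\Big).
\end{equation}
By the Markov property, the density of the shifted boundary measure is $\E(\varpi|\partial\Lambda)^2$. The operator $\cW^\dagger$ shifts a function of the boundary fields and multiplies it by the square root of this density. The field equation cancels the terms linear in $\eta$, and we find
\begin{equation}
\cW\big(z(0,0)\big)^\dagger\xi_0=\nu\;\E\big(Y_g\,e^{-R_\Lambda}\,\big|\,\partial\Lambda\big),\qquad
Y_g=gJ\zeta\,w(\alpha/g)\Big|_{\varphi=\pb/g+\eta},
\end{equation}
where $R_\Lambda$ is the part of $R$ from $\Lambda$.

An $\eta$-derivative of $Y_g$ or $R_\Lambda$ costs no inverse power of $g$. The Hilbert-Schmidt norm of the $j$th Malliavin derivative of $Y_ge^{-R_\Lambda}$ is therefore at most $P_je^{-R_\Lambda}$. Here $P_j$ depends only on the field in $\Lambda$, vanishes off the support of $Y_g$, and has uniformly bounded moments.

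Differentiation commutes with the conditional expectation up to an orthogonal projection. So the squared norm of the $j$th derivative of $\nu^{-1}\cW^\dagger\xi_0$ is at most
\begin{equation}
\E\Big[\E\big(P_je^{-R_\Lambda}\big|\partial\Lambda\big)^2\Big]=\E\big[P_j\,(\Theta P_j)\,e^{-R}\big]\le C_j ,
\end{equation}
by Lemma 1(ii). These norms control all powers of the number operator of the boundary Gaussian measure. That operator is related to $N$ by the thermal Bogoliubov transformation, whose off-diagonal part is Hilbert-Schmidt on a circle. Hence
\begin{equation}
\|(N+1)^j\,\cW^\dagger\xi_0\|\le C_j\nu\qquad\text{for every }j .
\end{equation}

\emph{Propagation.} The classical solutions are smooth and global. In the moving frame $\hat\psi(t)=\cW(z(t,a))^\dagger e^{-iLt}\xi_a$, the classical equations cancel the linear terms. Up to a scalar, the generator is
\begin{equation}
L_0+\sum_{j=2}^pg^{j-2}\big(H_j^{\rm left}-H_j^{\rm right}\big),\qquad
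H_j=\frac1{j!}\int\dd x:\!W^{(j)}(\phi(t))\,\varphi^j\!:\,,
\end{equation}
where $\phi(t)$ is the classical field on the corresponding side. The free part $L_0$ commutes with $N$. Each $H_j$ is a sum of Wick monomials with square-summable kernels. It thus changes $N$ by at most $j$, and has norm at most $C(n+1)^{j/2}$ on the $n$-particle sector.

Let $\mathsf n=\min(N+1,g^{-2})$, and fix an integer $k$. The commutator $[H_j,\mathsf n^k]$ vanishes on sectors with $n>g^{-2}+p$. On the other sectors, $g^{j-2}[H_j,\mathsf n^k]$ has norm at most
\begin{equation}
C\,\big(g^2(n+1)\big)^{j/2-1}(n+1)^k\le C\,\mathsf n^k .
\end{equation}
Therefore $\frac{\dd}{\dd t}\langle\hat\psi,\mathsf n^k\hat\psi\rangle\le C\langle\hat\psi,\mathsf n^k\hat\psi\rangle$. The differentiation is legitimate because $\mathsf n^k$ and its commutators are bounded at fixed $g$, and because $\mathsf n^k$ and $\cW$ preserve the smooth vectors of $H_0^{\rm left}+H_0^{\rm right}$. These vectors form a core for $L$, since the smooth vectors of $H_0$ form a core for $H$~\cite{Rosen}.

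By Gronwall's inequality, $\hat\psi$ is the sum of two vectors. The part with $N+1\le g^{-2}$ satisfies $\|N^k\cdot\|\le C_k\nu$ for every $k$. The remainder has norm at most $C_kg^k\nu$, which is negligible in Eq.~\eqref{local}.

In the moving frame, $O$ becomes $O[\phi(t)+g\varphi]$. It preserves the bounds on $N^k$ by the Leibniz rule. It differs from $O(z)$ by at most $Cg$ times the modulus of finitely many smeared fields, which gives the second inequality in Eq.~\eqref{local}.

The first inequality concerns a matrix element of $\cW(z_2-z_1)$ between two such vectors. Choose a field quadrature of unit one-particle norm that this operator displaces by at least $c|z_1-z_2|/g$. Commuting it four times through $\cW$ gives the stated decay.

\head{Appendix D: Verification of (H).}
We consider the potential \eqref{quartic}.

\emph{Regimes 1 and 2.} Let $\ell<2\pi/\omega_0$. At any solution, $M$ is positive on functions with vanishing spatial mean. Since $M\partial_x\phi=0$, every solution is homogeneous.

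The solutions with positive action are then the barrier top and the oscillations in the inverted barrier. The period $\mathcal T(E)$ of these oscillations is analytic and nonconstant for $0<E<V_{\rm top}$. An orbit with $\beta=j\mathcal T(E)$ has an extra zero mode only if $\mathcal T'(E)=0$. The barrier top has one only if $\beta\omega\in2\pi\mathbb Z$.

Along each branch $\dd S/\dd\beta=\ell E$, and inequivalent solutions at the same $\beta$ have different $E$. Two branches can therefore have equal actions only at isolated points. Thus (H) fails for at most countably many $\beta$. Exchanging $x$ and $\tau$ gives regime 2.

\emph{Regime 3.} Sobolev constants are uniform on large cylinders. The ray through a fixed bump gives $B\le B_0$, uniformly for small $\lambda$. Set
\begin{equation}
I_2=\int_\Lambda\big[(\partial\phi)^2+\phi^2\big],\qquad I_4=\lambda\int_\Lambda\phi^4,\qquad I=S_\Lambda'[\phi]\,\phi ,
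\end{equation}
so that $S_\Lambda=I/3+I_2/6-I_4/12$. Take $\lambda$ so small that $I_4\le I_2/4$ whenever $I_2\le6B_0$.

If $I_2=6B_0$ and $I\ge0$, then $S_\Lambda>B/2$. If $0<I_2\le6B_0$ and $I=0$, then
\begin{equation}\label{ray}
\frac{\dd}{\dd r}S_\Lambda[r\phi]=r(1-r)(I_2-rI_4),\qquad S_\Lambda[2\phi]<0,
\end{equation}
and Eq.~\eqref{B} implies $S_\Lambda[\phi]\ge B/2$. Hence $\cC$ cannot leave the open set $\{I_2<6B_0,\ I>0\}\cup\{0\}$.

The saddles are therefore bounded in $H^1$. By elliptic regularity they are also bounded in $C^3$, uniformly in $\lambda$, $\beta$ and $\ell$. They are positive by the maximum principle. Using $I=0$, their action is
\begin{equation}\label{density}
S=\int_\TT\Big\{\tfrac1{10}\big[(\partial\phi)^2+\phi^2\big]+\tfrac1{15}\phi^3\big(1-\tfrac94\lambda\phi\big)\Big\},
\end{equation}
and the last term is nonnegative for small $\lambda$.

Now let $\beta,\ell\to\infty$ at fixed $\lambda$, and center each saddle at a maximum, where $\phi\ge1$. A subsequence converges locally to a positive solution $\phi_\infty$ that decays on $\mathbb R^2$. Theorem 2 of Ref.~\cite{LRN} states that $-\Delta\psi=-\psi^3+\psi^2-\lambda\psi$ has a unique positive decaying solution up to translations for $0<\lambda<2/9$. This solution is radial, and its only zero modes are translations. A rescaling gives the same conclusions for $\phi_\infty$.

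Applying Eq.~\eqref{ray} to $\phi_\infty$, and cutting it off at a large radius, gives $\limsup B\le S[\phi_\infty]$. By Eq.~\eqref{density}, no $H^1$ norm can then escape to infinity, so the convergence is strong.

Suppose that (H) failed along such a sequence. There would be either two inequivalent saddles or three independent zero modes. From their difference, or from a suitable combination of the zero modes, we obtain $\psi_n$ with
\begin{equation}
\|\psi_n\|_{H^1}=1,\qquad\nabla\psi_n(0)=0,\qquad(-\Delta+1+q_n)\psi_n=0,
\end{equation}
where $q_n\to W''(\phi_\infty)$ in $L^2$. The identity $1=-\int q_n\psi_n^2$ shows that a local limit $\psi$ is nonzero. It is therefore a translation mode of $\phi_\infty$, with $\nabla\psi(0)=0$. This is impossible, because $\partial_i\partial_j\phi_\infty(0)=\frac12V'(\phi_\infty(0))\,\delta_{ij}$ and $V'(\phi_\infty(0))\ne0$ for a nonconstant radial solution.

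\begin{thebibliography}{99}
\bibitem{Langer} J.~S.~Langer, Ann. Phys. {\bf 41}, 108 (1967).
\bibitem{CC} S.~Coleman, Phys. Rev. D {\bf 15}, 2929 (1977); C.~G.~Callan and S.~Coleman, Phys. Rev. D {\bf 16}, 1762 (1977).
\bibitem{Affleck} I.~Affleck, Phys. Rev. Lett. {\bf 46}, 388 (1981).
\bibitem{Linde} A.~D.~Linde, Nucl. Phys. B {\bf 216}, 421 (1983).
\bibitem{SKK} T.~Steingasser, M.~K\"onig, and D.~I.~Kaiser, \emph{Finite-Temperature Instantons from First Principles}, arXiv:2310.19865.
\bibitem{AFFS} A.~Andreassen, D.~Farhi, W.~Frost, and M.~D.~Schwartz, Phys. Rev. Lett. {\bf 117}, 231601 (2016).
\bibitem{SS} A.~Shkerin and S.~Sibiryakov, arXiv:2105.09331.
\bibitem{LSS} J.~Lin, B.~Scheihing-Hitschfeld, and T.~Steingasser, arXiv:2511.08669; arXiv:2511.08670.
\bibitem{Miller} W.~H.~Miller, J. Chem. Phys. {\bf 62}, 1899 (1975).
\bibitem{Richardson} J.~O.~Richardson, J. Chem. Phys. {\bf 144}, 114106 (2016); C.~L.~Vaillant, M.~J.~Thapa, J.~Van\'{\i}\v{c}ek, and J.~O.~Richardson, arXiv:1908.03419.
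\bibitem{Lawrence} J.~E.~Lawrence, arXiv:2409.02820.
\bibitem{Hirvonen} J.~Hirvonen, \emph{Quantum field nucleating and Wigner functions}, arXiv:2607.09233.
\bibitem{Mills} G.~Mills, G.~K.~Schenter, D.~E.~Makarov, and H.~J\'onsson, Chem. Phys. Lett. {\bf 278}, 91 (1997).
\bibitem{RA} J.~O.~Richardson and S.~C.~Althorpe, J. Chem. Phys. {\bf 131}, 214106 (2009).
\bibitem{TFD} M.~Maziashvili, arXiv:2006.00764.
\bibitem{MST} W.~H.~Miller, S.~D.~Schwartz, and J.~W.~Tromp, J. Chem. Phys. {\bf 79}, 4889 (1983).
\bibitem{HK} R.~H{\o}egh-Krohn, Commun. Math. Phys. {\bf 38}, 195 (1974).
\bibitem{KL} A.~Klein and L.~J.~Landau, J. Funct. Anal. {\bf 42}, 368 (1981).
\bibitem{GJ} C.~G\'erard and C.~D.~J\"akel, J. Funct. Anal. {\bf 220}, 157 (2005).
\bibitem{KRT} S.~Yu.~Khlebnikov, V.~A.~Rubakov, and P.~G.~Tinyakov, Nucl. Phys. B {\bf 367}, 334 (1991).
\bibitem{PSS} D.~P\^{\i}rvu, A.~Shkerin, and S.~Sibiryakov, arXiv:2407.06263.
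\bibitem{GHSS} O.~Gould, J.~Hirvonen, A.~Shkerin, and S.~Sibiryakov, arXiv:2608.00169.
\bibitem{BenArous} G.~Ben Arous, Stochastics {\bf 25}, 125 (1988).
\bibitem{Simon} B.~Simon, \emph{The $P(\phi)_2$ Euclidean (Quantum) Field Theory} (Princeton University Press, 1974), Chap.~V.
\bibitem{HW} M.~Hairer and H.~Weber, arXiv:1404.5863, Sec.~3.
\bibitem{Hepp} K.~Hepp, Commun. Math. Phys. {\bf 35}, 265 (1974).
\bibitem{AZ} Z.~Ammari and M.~Zerzeri, arXiv:1210.5441; Z.~Ammari, J.~Malartre, and M.~Zerzeri, arXiv:2603.06026.
\bibitem{RS} I.~Rodnianski and B.~Schlein, Commun. Math. Phys. {\bf 291}, 31 (2009).
\bibitem{Rosen} L.~Rosen, Commun. Math. Phys. {\bf 16}, 157 (1970); Commun. Pure Appl. Math. {\bf 24}, 417 (1971).
\bibitem{LRN} M.~Lewin and S.~Rota Nodari, arXiv:2006.02809.
\end{thebibliography}

\end{document}
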